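\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{{\cal E}}
\newcommand{\Ham}{{\cal H}}
\newcommand{\Amp}{{\cal A}}

\begin{document}

\begin{center}
{\bf\Large Exact kinetic theory of GMSW in an anisotropic plasma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gravimagnetic shock waves (GMSW) are studied with the full
Vlasov--Maxwell equations, without the drift approximation. The
polarization of the gravitational wave, its nonzero angle to the
magnetic field, the particle masses and the bounded, compactly
supported gyrotropic distribution are arbitrary. A solution depending
on the retarded time exists and is unique exactly up to the first zero
of the governing function $\Delta$. At a zero of finite order the
energy grows as $\Delta^{-3}$, whatever the Larmor frequency. The drift
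equations are solved for any anisotropy. For distributions without
population inversion, the exact solution is proved to converge to the
drift solution at the optimal rate. The transverse pressure dominates on
the front, contrary to the earlier kinetic model.
\end{abstract}

\section{Introduction}

In Ref.~\cite{gmsw} Ignat'ev solved the equations of relativistic
magnetohydrodynamics in the field of a plane gravitational wave (PGW).
The solutions, named gravimagnetic shock waves (GMSW), become singular
where a governing function $\Delta(u)$ of the retarded time vanishes. In
\cite{hydro}, and for arbitrary polarization in \cite{polar}, the plasma
was allowed to be anisotropic, with postulated pressures
$P_\parallel=k_\parallel\varepsilon$, $P_\perp=k_\perp\varepsilon$. The
energy density $\varepsilon$ then grows as
$\Delta^{-(1+k_\perp)/(1-k_\perp)}$, so the exponent can be anything from
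1 to 3. The kinetic model \cite{kin} was built to remove the postulate.
It uses the drift approximation, transverse propagation, one
polarization and a two-parameter family of distributions. Its equations
were solved in two ultrarelativistic limits, with exponents 2 and 1.
Related work, such as \cite{fluid}, treats weak gravitational waves with
fluid equations.

These works leave open whether the front survives at a finite Larmor
frequency, whether the kinetic solution breaks down before reaching it,
and which exponent is correct. Here we answer these questions for the
unapproximated equations, at any nonzero angle and any polarization.
The solution exists up to the first zero of $\Delta$ and no further
(Theorem~\ref{t1}). The exponent is 3 for every bounded distribution and
every Larmor frequency (Theorem~\ref{t2}). We also solve the drift
equations in general and justify them with a sharp error bound
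(Theorem~\ref{t3}). The exponent 3 appears in \cite{polar} for the choice
$k_\parallel=0$, $k_\perp=1/2$. We show that the dynamics selects this
case, and that both special solutions of \cite{kin} need correction.

Several tools are borrowed. The retarded time is used as the evolution
parameter, as in \cite{fiore}. The treatment of an oblique field is
suggested by the null rotations among the isometries of a PGW
\cite{carroll}. The functional of Sec.~3 is analogous to the
pseudo-conformal identities for the Vlasov--Poisson system
\cite{virial}. The drift distribution is of the double-adiabatic type
\cite{cgl}. The convergence proof uses energy minimization under
rearrangement \cite{rearr} and the generator of adiabatic transport
\cite{adiab}. The estimates that we need are proved below. The recent
global existence theorem \cite{global} concerns finite-energy data for
one species in flat space and does not cover the present problem. As in
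\cite{kin}, the metric is prescribed and radiation reaction is neglected.
The speed of light is 1, and $C$, $c$ denote positive constants.

\section{Exact kinetic equations for an anisotropic plasma}

\subsection{Field quantities in the plane wave metric}

Consider the metric
\begin{equation}\label{metric}
ds^2=2\,du\,dv-\gamma_{kl}(u)\,dx^kdx^l,\qquad k,l=2,3,
\end{equation}
where $u=(t-x^1)/\sqrt2$ and $v=(t+x^1)/\sqrt2$. The matrix $\gamma$ is
smooth and positive definite for $u<u_c$, and is the unit matrix for
$u\le0$. Put
\[
L^4=\det\gamma,\qquad A=\gamma_{22},\qquad B=1/\gamma^{33},\qquad
\theta=\gamma^{23}/\gamma^{33}.
\]
The wave of \cite{kin} has $A=L^2e^{2\beta}$, $B=L^2e^{-2\beta}$,
$\theta=0$.

For $u\le0$ there is a magnetic field $H_0(\cos\Omega,\sin\Omega,0)$,
with $H_0>0$ and $0<\Omega<\pi$, and no electric field. As in
\cite{gmsw,kin}, the Maxwell tensor and the distribution functions are
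taken to be independent of $v,x^2,x^3$. By the first group of Maxwell
equations, three components are then constant:
\[
F_{v2}=0,\qquad F_{v3}=b\equiv\frac{H_0\sin\Omega}{\sqrt2},\qquad
F_{23}=\zeta b,\qquad \zeta=-\sqrt2\cot\Omega .
\]
We write the other three in terms of functions $\nu,\varphi,\lambda$ of
$u$, with $\varphi(0)=0$:
\begin{equation}\label{F}
F_{vu}=b(\nu+\zeta\gamma^{23}),\quad
F_{2u}=\varphi'+\zeta F_{vu},\quad
F_{3u}=b\bigl(\lambda-\tfrac12\zeta^2\gamma^{22}\bigr).
\end{equation}
For $u\le0$ we have $\nu=\varphi=0$ and $\lambda=1/\sin^2\Omega$.

\subsection{Kinetic equation and Maxwell equations}

There are finitely many kinds of particles, with masses $m_a>0$ and
charges $e_a\ne0$. The index $a$ is usually omitted. As momentum
coordinates we take
\[
q=p_v>0,\qquad \sigma=p_2-\zeta q,\qquad p=p_3 .
\]
On the mass shell
$p_u=h+\zeta(\gamma^{22}\sigma+\gamma^{23}p)+\frac12\zeta^2\gamma^{22}q$,
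where
\begin{equation}\label{h}
h=\frac{m^2+\gamma^{22}\sigma^2+2\gamma^{23}\sigma p+\gamma^{33}p^2}{2q}
=\frac{M^2+r^2/B}{2q},
\end{equation}
with $M^2=m^2+\sigma^2/A$ and $r=p+\theta\sigma$. Write
$h_2=\partial_\sigma h$ and $h_3=\partial_ph=r/(Bq)$, and note that
$\partial_qh=-h/q$. The equations of motion $p_i'=eF_{ij}p^j/q$ for
$i=v,2,3$ become
\begin{equation}\label{char}
\sigma=\sigma_0+e\varphi,\qquad q'=eb(\nu-h_3),\qquad
p'=eb(\lambda+\partial_qh).
\end{equation}
The kinetic equation says that $f_a$ is constant along these
trajectories. The flow preserves the area $dq\,dp$ on each \emph{slice}
$\sigma_0={\rm const}$. The invariant momentum measure is
$d\sigma\,dq\,dp/(L^2q)$, so we define moments by
\[
\av g=\sum_a\int g_af_a\,d\sigma\,dq\,dp .
\]

For $u\le0$ the plasma is homogeneous, neutral and carries no current.
Its distributions $f_a^0\ge0$ are gyrotropic, bounded, of compact support
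and not all zero. By a \emph{solution} we mean a continuous Maxwell
tensor and distributions transported by (\ref{char}) that satisfy the
Maxwell equations, with momenta bounded on compact intervals of $u$.

The second group of Maxwell equations is
$(L^2F^{iu})'=-4\pi\av{ep^i/q}$, where $F^{vu}=F_{uv}$ and
$F^{ku}=b\gamma^{k3}$. For $i=u$ it gives $\av e=0$, which the flow
preserves. For $i=2,3$ it gives
\begin{equation}\label{cur}
\av{eh_k}=j_k(u)\equiv\frac{b}{4\pi}(L^2\gamma^{k3})' .
\end{equation}
For $i=v$ it gives, with the help of (\ref{cur}),
$b(L^2\nu)'=-4\pi\av{e\,\partial_qh}$. Since
$\av p'=b\av{e\,\partial_qh}$ and $\av p=0$ initially, this is equivalent
to
\begin{equation}\label{nu}
\av p=-\mu\nu,\qquad \mu\equiv b^2L^2/4\pi .
\end{equation}
The angle $\Omega$ no longer appears in (\ref{char})--(\ref{nu}), except
through $b$ and the initial data.

From (\ref{char}) and (\ref{cur}), $\av\sigma$ is constant and
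$\av q'=-bj_3$. Thus
\begin{equation}\label{K}
K\equiv\av q=K_0\Delta(u),\qquad
\Delta=1-\alpha^2(L^2\gamma^{33}-1),\qquad \alpha^2=\frac{b^2}{4\pi K_0}.
\end{equation}
For $\Omega=\pi/2$ we have $2K_0=\varepsilon+P_\perp$ at $u=0$, and
$\Delta$ is the governing function of \cite{kin,polar}. Let $u_*$ be its
first zero, or $u_*=u_c$ if there is none.

\subsection{Local solution}

Differentiating (\ref{cur}) along (\ref{char}), we get for $k=2,3$
\begin{align}\label{mult}
\av{e^2/q}\,(\gamma^{k2}\varphi'+\gamma^{k3}b\lambda)
={}&j_k'-\av{e\,\partial_uh_k}\nonumber\\
&-b\av{e^2[(\nu-h_3)\partial_qh_k+\partial_qh\,\partial_ph_k]}.
\end{align}
Equations (\ref{nu}) and (\ref{mult}) express $\nu,\varphi',\lambda$
through the current momenta of the particles. Then (\ref{char}) is an
ordinary differential equation for $\varphi$ and for the flow map,
regarded as a continuous function on the initial support. Its right side
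is locally Lipschitz where $\min q>0$. Conditions (\ref{cur}) hold at
$u=0$ and are propagated by (\ref{mult}). By Picard's theorem there is a
unique local solution. It continues as long as all trajectories stay in
a compact subset of the half-space $q>0$.

\section{Solution up to the GMSW front}

\subsection{Relations between the moments}

Introduce
\begin{equation}\label{WVN}
W=\av h+\tfrac12\mu\nu^2,\qquad V=\Bigl\langle\frac{rq}{eb}\Bigr\rangle,
\qquad N=\Bigl\langle\frac{q^3}{e^2b^2}\Bigr\rangle .
\end{equation}
The total energy-momentum tensor has
$L^2T_{uv}=\av{p_u}+L^2(F_{uv}^2+F_{23}^2/L^4)/8\pi$. By (\ref{F}) and
(\ref{nu}), this differs from $W$ by a function that stays bounded on the
front. We therefore call $W$ the energy.

Put $\psi'=\lambda+\theta\varphi'/b$ and $j=j_2-\theta j_3$, so that
$r'=eb(\psi'-h/q)+\theta'\sigma$. Equations (\ref{char})--(\ref{K}) give
\begin{align}
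W'&=\av{\partial_uh}-\tfrac12\mu'\nu^2-K'\psi'+j\varphi',\label{dW}\\
V'&=K\psi'-3W+\av{M^2/q}+\tfrac32\mu\nu^2+\nu\av r
+\theta'\av{\sigma q/eb},\label{dV}\\
N'&=-3V/B+3\nu\av{q^2/eb}.\label{dN}
\end{align}
In (\ref{dV}) we used $r^2/(Bq)=2h-M^2/q$.

Suppose the solution exists on $[0,u_1)$, where either $u_1<u_*$, or
$u_1=u_*<u_c$ is a zero of $\Delta$ of finite order $\ell$. In the first
case put $\ell=1$. In both cases $\kappa=K'/K$ is bounded above and
\begin{equation}\label{kappa}
\kappa'=-\kappa^2/\ell+O(1+|\kappa|).
\end{equation}
Since $\sigma^2+p^2+r^2\le Cqh$, the Cauchy--Schwarz inequality gives
\begin{gather}
|\nu|+\av{|\sigma|+|r|}\le C\sqrt{KW},\qquad
|\varphi|\le C(1+\sqrt{KW}),\label{cs}\\
|V|\le\sqrt{2BWN},\quad |\av{\sigma q/eb}|\le C\sqrt{WN},\quad
|\av{q^2/eb}|\le\sqrt{KN}.\nonumber
\end{gather}
The bound on $\varphi$ follows from
$|\varphi|\av{|e|}\le\av{|\sigma|+|\sigma_0|}$.

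The unknown field $\psi'$ cancels in the derivative of
\[
G=W+\kappa V+c_\ell\,\kappa^2BN,\qquad c_\ell=1-\frac1{3\ell}.
\]
Indeed, by (\ref{dW})--(\ref{cs}) and the boundedness of $\kappa K=K'$,
\begin{align*}
G'={}&-3\kappa W+\kappa\av{M^2/q}-\Bigl(\frac1\ell+3c_\ell\Bigr)\kappa^2V
-\frac{2c_\ell}{\ell}\kappa^3BN\\
&+j\varphi'+O\bigl(W+(1+\kappa^2)N\bigr).
\end{align*}
The coefficient $1/\ell+3c_\ell$ equals 3. Hence the functions
\[
Z=K^3(G+N-j\varphi)+C_1,\qquad Q=1+K^3\bigl[W+(1+\kappa^2)N\bigr]
\]
satisfy
\begin{equation}\label{dZ}
Z'=\kappa K^3\Bigl[\av{M^2/q}+c_\ell\Bigl(3-\frac2\ell\Bigr)\kappa^2BN\Bigr]
+O(Q).
\end{equation}
Because $c_\ell>1/2$, the bound on $V$ in (\ref{cs}) gives
$G\ge c(W+\kappa^2N)$. For a sufficiently large constant $C_1$ we
therefore have $cQ\le Z\le CQ$. The bracket in (\ref{dZ}) is nonnegative
and $\kappa$ is bounded above, so $Z'\le CZ$. Thus
\begin{equation}\label{Qb}
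Q\le C\quad\mbox{on }[0,u_1).
\end{equation}
The constants in (\ref{cs})--(\ref{Qb}) remain valid if all charges are
multiplied by a common factor greater than 1.

\subsection{Particle trajectories}

A bound on moments does not by itself stop a small group of particles
from reaching $q=0$, that is, from being carried off at the speed of
light. We now exclude this.

Let $u_1<u_*$. By (\ref{Qb}), the functions $W,V,N,\nu,\varphi$ are
bounded on $[0,u_1)$, and so is $\sigma$ on the support. By (\ref{dV}),
$\psi'-(V/K)'$ is bounded, and hence so is $\psi$. For one particle put
\[
\rho=-\frac r{eb},\qquad \omega=\frac{e^2b^2}{B},\qquad
y=\rho(0)+\int_0^u\frac hq\,du .
\]
The function $y$ increases, and uniformly over the support
\begin{equation}\label{one}
|\rho-y|\le C,\qquad y'=\frac{M^2+\omega\rho^2}{2q^2},\qquad
\frac{q'}q=\frac{eb\nu}q+\frac{\omega\rho}{q^2}.
\end{equation}
Since $M\ge m>0$, we have $|q'/q|\le C(1+y')$. So $q$ stays between two
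positive constants as long as $y$ is bounded.

Choose $y_1\ge1$ above all initial values of $y$, and so large that
$y\ge y_1$ implies $y/2\le\rho\le2y$ and
$M^2+\omega\rho^2\le\frac32\omega\rho y$. After $y$ has passed $y_1$,
\[
\Bigl(\ln\frac qy\Bigr)'\ge-\frac Cq+\frac{\omega\rho}{4q^2}\ge-C ,
\]
so $y\le Cq$. Then (\ref{one}) gives $q'\le C$, which bounds $q$ and
hence $y$.

All trajectories thus stay in a compact subset of $q>0$, and the solution
continues past $u_1$. On the other hand, every solution has
$K_0\Delta=\av q>0$. We have proved:

\begin{theorem}\label{t1}
For any metric (\ref{metric}), any $0<\Omega<\pi$ and any initial plasma
of Sec.~2.2, the Vlasov--Maxwell equations have a unique solution
depending only on $u$ for $u<u_*$. If $\Delta(u_*)=0$, no such solution
extends to $u=u_*$.
\end{theorem}

\subsection{Energy on the front}

Let $u_*<u_c$ be a zero of finite order and put $\tau=u_*-u$. Then
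$\kappa\sim-\ell/\tau$. By (\ref{dZ}) and (\ref{Qb}), $Z$ is positive and
$Z'\le C$. So $Z$ has a finite limit, and
\begin{equation}\label{int}
\int^{u_*}K^3\bigl[\av{M^2/q}+\kappa^2N\bigr]\frac{du}{\tau}<\infty .
\end{equation}
By (\ref{kappa}), (\ref{dN}) and (\ref{Qb}), the function
$Y=K^3\kappa^2N$ obeys $|Y'|\le C/\tau$. As a function of $\ln(1/\tau)$
it is Lipschitz and integrable, so $Y\to0$. By (\ref{cs}), $K^3\kappa V$,
$K^3N$ and $K^3j\varphi$ also tend to zero. Hence
$K^3W\to\lim Z-C_1$.

The limit is positive by Liouville's theorem. By Chebyshev's inequality,
at least half of the particles have both $q\le4K/\av1$ and
$h\le4W/\av1$. Since $r^2\le2Bqh$, this region has area at most
$CK\sqrt{KW}$ on each slice. The range of $\sigma_0$ is bounded and
$f_a\le\sup f_a^0$, so $\av1\le CK^{3/2}W^{1/2}$. This proves:

\begin{theorem}\label{t2}
If $u_*<u_c$ is a zero of $\Delta$ of finite order, then the limit
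\[
\Amp=\lim_{u\to u_*}K_0^3\,\Delta^3L^2T_{uv}=\lim_{u\to u_*}K^3W
\]
exists, and $0<\Amp<\infty$.
\end{theorem}

No condition on the Larmor frequency was used. Moreover, (\ref{int})
shows that the rest mass and the longitudinal motion, which enter $W$
through $\av{M^2/q}$, contribute nothing to $\Amp$ on average over
$\ln\tau$.

\section{Drift approximation}

\subsection{General drift solution}

Put $e_a=z_a/\Lambda$ and $\varphi=\Lambda\Phi$. We keep $z_a$, the
metric and the initial data fixed, so $\Lambda$ is proportional to the
ratio of the wave frequency to the Larmor frequency. From now on
functions are written in the variables $(u,\sigma_0,q,p)$, with
$\sigma=\sigma_0+z\Phi$. For any function $g$,
\begin{equation}\label{ham}
\av g'=\av{\partial_ug}+\Lambda^{-1}\av{\{g,\Ham\}},\qquad
\Ham=h+\lambda q-\nu p,
\end{equation}
where $\{g,\Ham\}=zb(\partial_pg\,\partial_q\Ham-\partial_qg\,\partial_p\Ham)$.
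Conditions (\ref{cur}) become $\av{zh_k}=\Lambda j_k$.

Given $s>0$, $\nu$ and $\Phi$, put $\lambda=B(s^2+\nu^2/2)$ and introduce
coordinates $\xi,\eta$ on each slice:
\begin{equation}\label{xi}
q=\frac{w+\sqrt s\,\xi}{\sqrt{2B}\,s},\qquad
r=B\nu q+\sqrt{Bs}\,\eta,\qquad w=\sqrt{M^2+sJ},
\end{equation}
where $J=\xi^2+\eta^2$. This is a diffeomorphism of the plane onto the
half-plane $q>0$, and substitution gives
\begin{equation}\label{E}
\Ham=\sqrt{2B}\,s\,w+\nu\theta\sigma,\qquad
dq\,dp=\frac1{\sqrt2}\Bigl(1+\frac{\sqrt s\,\xi}w\Bigr)d\xi\,d\eta .
\end{equation}
The Larmor orbits are thus the ellipses $J={\rm const}$, of area
$\pi J/\sqrt2$. For $\varphi'=0$, Eq.~(\ref{F}) gives
$F_{ij}F^{ij}=4b^2s^2$, so the magnetic field in the drift frame is
$H=\sqrt2\,bs$.

At $u=0$ we have $s=1/\sin\Omega$ and $\nu=\Phi=0$. There
$\sigma\sin\Omega=p_t\cos\Omega-p_\parallel$, and $J$ increases with the
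energy $p_t$ at fixed $\sigma$. A gyrotropic distribution can therefore
be written as $f_a^0(\sigma_0,J)$. We denote its moments by
$\av{\cdot}_0$.

The \emph{drift solution} is $\bar f_a=f_a^0(\sigma_0,J)$, where
$s,\nu,\Phi$ are fixed at each $u$ by (\ref{nu}), (\ref{K}) and
$\av{zh_k}=0$. With the weight (\ref{E}), the orbit averages of $q$ and
$1/q$ are $(w+sJ/2w)/(\sqrt{2B}s)$ and $\sqrt{2B}s/w$, and functions odd
in $\eta$ average to zero. The condition $\av{zh_3}=0$ then holds by
neutrality. Since $h_2=\sigma/(Aq)+\theta h_3$, the other conditions
become
\begin{equation}\label{drift}
\Bigl\langle\frac ws+\frac J{2w}\Bigr\rangle_0=\sqrt{2B}\,K,\qquad
\Bigl\langle\frac{z\sigma}w\Bigr\rangle_0=0,\qquad
\nu=\frac{\theta\av{\sigma_0}_0}{\mu+BK},
\end{equation}
with $w^2=m^2+(\sigma_0+z\Phi)^2/A+sJ$.

These equations have exactly one solution for each $K>0$. To see this,
put $U=s\av w_0$ and $x=s^2$. The first two equations read
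$2U_x=\sqrt{2B}K$ and $U_\Phi=0$. Direct differentiation gives $U_{xx}<0$
and $U_{\Phi\Phi}>0$. Also $U_\Phi$ has the sign of $\Phi$ when
$|\Phi|>\max|\sigma_0/z|$. So $U_\Phi=0$ defines a unique smooth bounded
function $\Phi(x)$. Along it
\[
\frac{dU_x}{dx}=U_{xx}-\frac{U_{x\Phi}^2}{U_{\Phi\Phi}}<0,
\]
and $U_x$ decreases from $+\infty$ to 0. The solution is therefore unique
and smooth for $u<u_*$, and it agrees with the initial data at $u=0$.

We mark its quantities by a bar (except $s$ and $J$), write
$\av{\cdot}_d$ for its moments, and denote its Hamiltonian (\ref{E}) by
$\E$. Its energy is
\[
\bar W=\av\E_d-\bar\lambda K-\tfrac12\mu\bar\nu^2
=\sqrt{B/2}\;s\,\av{w-sJ/2w}_0+O(1).
\]
As $K\to0$ we have $s\to\infty$ and $w/\sqrt s\to\sqrt J$, so
\begin{equation}\label{asym}
s\sim\frac{9\av{\sqrt J}_0^2}{8BK^2},\qquad
K^3\bar W\to\Amp_0\equiv\frac{27\av{\sqrt J}_0^4}{64B(u_*)} .
\end{equation}

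\subsection{Deviation of the moments}

In the rest of Sec.~4 we assume that there is no population inversion:
\begin{equation}\label{mono}
f_a^0(\sigma_0,J)\ \mbox{ is nonincreasing in }J .
\end{equation}
For $\Omega=\pi/2$ this means monotonicity in $p_\perp$, with any degree
of anisotropy. An isotropic distribution that decreases with energy
satisfies (\ref{mono}) for every $\Omega$.

Fix $u_1<u_*$. Let $\delta$ denote the exact value minus the drift value,
for example $\delta\av g=\av g-\av g_d$. Put
\[
S=\delta\av\E,\qquad D=S+(\delta\nu)^2+(\delta\Phi)^2 .
\]
Let $J\le J_0$ on the support of $\bar f$. On each slice the set
$\{f>\vartheta\}$ has the same area as $\{\bar f>\vartheta\}$, which is
an ellipse $J<J_\vartheta\le J_0$. Let $\Sigma_\vartheta$ be the
symmetric difference of these sets, and let $\E_\vartheta$ be the value
of $\E$ at $J=J_\vartheta$. Since $\E$ increases with $J$,
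\begin{equation}\label{layer}
S=\sum_a\int d\sigma_0\int_0^{\sup f_a^0}d\vartheta
\iint_{\Sigma_\vartheta}|\E-\E_\vartheta|\,dq\,dp\ \ge0 .
\end{equation}

For $J\le J_0+1$ we have $\partial_J\E\ge c$. Half of the area of
$\Sigma_\vartheta$ lies inside the ellipse, so the inner integral is at
least $c\,({\rm area}\,\Sigma_\vartheta)^2$. By the Cauchy--Schwarz
inequality, $\sum_a\|f_a-\bar f_a\|_{L^1}\le C\sqrt S$. Also by
(\ref{layer}), the number of particles with $J>J_0+1$ is at most $CS$.
Thus for any continuous $g$
\begin{equation}\label{dev}
|\delta\av g|\le C\sqrt S\sup_{J\le J_0+1}|g|+CS\sup_{{\rm supp}\,f}|g| .
\end{equation}
Applying the same decomposition to $g=g(\sigma_0,J)$ gives a stronger
bound:
\begin{equation}\label{dev2}
|\delta\av g|\le S\,\sup|\partial_Jg/\partial_J\E| .
\end{equation}

We also need a smooth function $\chi(u,\sigma_0,q,p)$ that generates the
motion of the ellipses:
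\begin{equation}\label{chi}
\dot J=0,\qquad\mbox{where}\quad \dot g\equiv\partial_ug+\{g,\chi\}.
\end{equation}
On a circle $\xi^2+\eta^2=J$, the functions $q,p$ in (\ref{xi}) are
affine in $\xi,\eta$, with coefficients smooth in $u,\sigma_0,J$. The
determinant of the linear part is $1/\sqrt2$ for all $u$. Consider on
this circle the form $(\partial_up\,dq-\partial_uq\,dp)/zb$, with
$\partial_u$ taken at fixed $\xi,\eta$. Its coefficients of $\eta\,d\xi$
and $\xi\,d\eta$ are equal, because the determinant is constant. So it is
the differential of a quadratic polynomial $\chi$ in $\xi,\eta$, with
coefficients smooth in $u,\sigma_0,J$. The bracket $\{J,\chi\}$ involves
only the derivative of $\chi$ along the circle, and equals
$-\partial_uJ$. This proves (\ref{chi}).

Since $\bar f$ depends only on $\sigma_0$ and $J$, for every smooth $g$
\begin{equation}\label{bar}
\av g_d'=\av{\dot g}_d,\qquad \av{\{g,\E\}}_d=0 .
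\end{equation}
Finally, $\dot\E$ is the derivative of $\E$ at fixed $\sigma_0,J$. The
ratio $\partial_J\dot\E/\partial_J\E=\partial_u\ln(\sqrt B\,s^2/w)$ is
bounded, so (\ref{dev2}) gives
\begin{equation}\label{dE}
|\delta\av{\dot\E}|\le CS .
\end{equation}

\subsection{Convergence to the drift solution}

Let $\Gamma$ be a constant, to be fixed later, that exceeds the initial
maximum of $h+q$ on the support. Let $[0,u_2]\subset[0,u_1]$ be the
largest interval on which
\begin{equation}\label{boot}
D\le\Lambda,\qquad h+q\le\Gamma\ \mbox{ on the support of }f .
\end{equation}
We use (\ref{dev}) for finitely many smooth functions $g$, some of which
depend on the bounded parameters $\nu,\Phi$. If $\Lambda$ is small
enough, depending on $\Gamma$, the last term in (\ref{dev}) is at most
$\sqrt S$. Hence $|\delta\av g|\le C\sqrt S$ and $|\av g|\le C$.
\emph{These constants, and all constants below, are independent of
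$\Gamma$ and $\Lambda$.}

\medskip\noindent{\it Fields.} Equations (\ref{mult}) and (\ref{nu}) give
\begin{align*}
\av{z^2/q}(\gamma^{k2}\varphi'+\gamma^{k3}b\,\delta\lambda)
&=-\av{z\{h_k,\,h+\bar\lambda q-\nu p\}}+O(\Lambda),\\
\Lambda(\mu\nu)'&=-\av{\{p,\,h+\bar\lambda q-\nu p\}} .
\end{align*}
Replacing $f,\nu,\Phi$ by their drift values changes the averages on the
right by $O(\sqrt D)$, and makes them zero by (\ref{bar}). Also
$\av{z^2/q}\ge\av{|z|}^2/K\ge c$. Therefore
\begin{equation}\label{fields}
|\delta\lambda|+|\varphi'|+\Lambda|\nu'|\le C(\sqrt D+\Lambda).
\end{equation}

\medskip\noindent{\it Energy.} The function $h$ is quadratic in $\Phi$,
so
\[
I\equiv h+\bar\lambda q-\bar\nu p
=\E+g_1\delta\Phi+\tfrac12g_2(\delta\Phi)^2,
\]
where $g_1=zh_2|_{\Phi=\bar\Phi}$ and $g_2=z^2\gamma^{22}/q$. The
conditions on the current give
\begin{equation}\label{g}
\av{g_1}+\av{g_2}\delta\Phi=\Lambda j_2,\qquad \av{g_1}_d=0 .
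\end{equation}
Put $R_1=\av I-\av\E_d$. By (\ref{nu}) and (\ref{K}),
$W-\bar W=R_1+\frac12\mu(\delta\nu)^2$.

The level curves of $I$ are the ellipses (\ref{xi}) with parameters
$s,\bar\nu,\Phi$. As in (\ref{layer}), $\av I$ is at least its value on
the distribution $f^0$ arranged along these ellipses. Hence, for any
$\Lambda$ and without using (\ref{boot}),
\begin{equation}\label{min}
R_1\ge\sqrt{2B}\,[U(s,\Phi)-U(s,\bar\Phi)]\ge0,\qquad W\ge\bar W .
\end{equation}
Under (\ref{boot}), strict convexity of $U$ in $\Phi$ gives
$R_1\ge c(\delta\Phi)^2$. By (\ref{g}),
\[
S=R_1-\Lambda j_2\delta\Phi+\tfrac12\av{g_2}(\delta\Phi)^2 ,
\]
so $D\le C(W-\bar W+\Lambda^2)$. Now define
\[
R=W-\bar W-\Lambda j_2\,\delta\Phi-\Lambda\,\delta\av\chi .
\]
The last two terms are $O(\Lambda\sqrt D)$. Therefore
\begin{equation}\label{coerc}
D\le C(R+C\Lambda^2),\qquad R(0)=0 .
\end{equation}

To differentiate $R$, use (\ref{ham}) with
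$\Ham=I+q\,\delta\lambda-p\,\delta\nu$, together with (\ref{bar}) and
(\ref{g}):
\begin{align*}
\av I'={}&\av{\partial_u\E+\delta\Phi\,\partial_ug_1
+\tfrac12(\delta\Phi)^2\partial_ug_2}+\Lambda j_2\,\delta\Phi'\\
&-K'\delta\lambda+\av p'\delta\nu,\\
-\Lambda(\delta\av\chi)'={}&\av{\{\Ham,\chi\}}
-\Lambda\,\delta\av{\partial_u\chi}.
\end{align*}
By (\ref{bar}) we also have $\av\E_d'=\av{\dot\E}_d$,
$\av{\dot q}_d=K'$, $\av{\dot p}_d=-(\mu\bar\nu)'$ and
$\av{\dot g_1}_d=0$. Adding the terms, we obtain
\begin{align*}
R'={}&\delta\av{\dot\E}+\delta\lambda\,\delta\av{\dot q}
-\delta\nu\,\delta\av{\dot p}+\delta\Phi\,\delta\av{\dot g_1}
+\tfrac12(\delta\Phi)^2\av{\dot g_2}\\
&-\tfrac12\mu'(\delta\nu)^2-\Lambda j_2'\,\delta\Phi
-\Lambda\,\delta\av{\partial_u\chi}.
\end{align*}
By (\ref{dev}), (\ref{dE}) and (\ref{fields}), every term is
$O(D+\Lambda^2)$. Gronwall's inequality and (\ref{coerc}) give
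$D\le C\Lambda^2$. Then (\ref{fields}) gives
$|\delta\lambda|+|\varphi'|\le C\Lambda$ and $|\nu'|\le C$.

\medskip\noindent{\it Support.} For small $\Lambda$ we have
$\bar\lambda-B\nu^2/2\ge Bs^2/2$. Completing the square in $r$ shows that
${\cal G}=h+\bar\lambda q-\nu p+C_2$ lies between $c(h+q)$ and $C(h+q)$
for a suitable constant $C_2$. Along a trajectory
\[
{\cal G}'=(\partial_uh)_\sigma+e\varphi'h_2+\bar\lambda'q-\nu'p
+eb\,\delta\lambda\,(h_3-\nu).
\]
Here $e\varphi'$ and $e\,\delta\lambda$ are bounded, and $|h_k|\le Ch$
because $m>0$. So $|{\cal G}'|\le C{\cal G}$, and $h+q\le\Gamma_0$ with
$\Gamma_0$ independent of $\Gamma$. Take $\Gamma=2\Gamma_0$. For small
$\Lambda$ both inequalities (\ref{boot}) are then strict at $u_2$, so
$u_2=u_1$.

\medskip\noindent{\it Amplitude on the front.} Let $u_*$ be a zero of
finite order. From (\ref{min}) and (\ref{asym}), $\Amp\ge\Amp_0$. The
bound $Z'\le C$ of Sec.~3 is uniform for $\Lambda\le1$, so
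\[
\Amp\le Z(u_1)-C_1+C(u_*-u_1).
\]
At fixed $u_1$, as $\Lambda\to0$, we have $V,N,\varphi\to0$ and
$W\to\bar W$. Thus $Z(u_1)-C_1\to K^3\bar W(u_1)$. Letting $u_1\to u_*$
gives $\limsup_{\Lambda\to0}\Amp\le\Amp_0$. We have proved:

\begin{theorem}\label{t3}
Assume (\ref{mono}). For each $u_1<u_*$ there are $C$ and $\Lambda_0$
such that, for $\Lambda\le\Lambda_0$ and $0\le u\le u_1$, the momenta are
uniformly bounded and
\[
\sum_a\|f_a-\bar f_a\|_{L^1(d\sigma_0dq\,dp)}+|\lambda-\bar\lambda|
+|\nu-\bar\nu|+|\Phi-\bar\Phi|+|\varphi'|\le C\Lambda .
\]
In the setting of Theorem~\ref{t2}, $\Amp\ge\Amp_0$ for every $\Lambda$,
and $\Amp\to\Amp_0$ as $\Lambda\to0$, where $\Amp_0$ is given by
(\ref{asym}).
\end{theorem}

In particular, the Maxwell tensor and all smooth moments converge at the
rate $\Lambda$. The rate cannot be improved wherever $\Delta'\ne0$,
because $\av{zh_3}=\Lambda j_3$ exactly, while its drift value is zero.

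\section{Anisotropy and magnetobremsstrahlung on the front}

We return to the setting of \cite{kin}: $\Omega=\pi/2$, $\theta=0$, and
$f^0_a$ even in $p_\parallel$. Then $\bar\nu=\bar\Phi=0$, and only the
first equation in (\ref{drift}) remains. It determines $s(u)$ for any
masses and any anisotropy. In the comoving frame
\begin{equation}\label{com}
H=H_0s,\quad \psi'=Bs^2,\quad n=\frac{n_0s}{\sqrt A},\quad
p_\perp=\sqrt s\,p_{\perp0},\quad
p_\parallel=\frac{p_{\parallel0}}{\sqrt A},
\end{equation}
where $n$ is the particle density. The energy density and pressures are
\[
\varepsilon=n\frac{\av w_0}{\av1_0},\qquad
P_\perp=n\frac{\av{sJ/2w}_0}{\av1_0},\qquad
P_\parallel=n\frac{\av{\sigma_0^2/Aw}_0}{\av1_0}.
\]
The moment $\av{\sigma_0^2/\sqrt J}_0$ is finite because $f^0$ is
bounded. So (\ref{asym}) gives, as $\Delta\to0$,
\begin{equation}\label{front}
H\propto\Delta^{-2},\qquad \varepsilon\sim2P_\perp\propto\Delta^{-3},
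\qquad P_\parallel\propto\Delta^{-1}.
\end{equation}
Whatever the initial anisotropy, $P_\parallel/P_\perp\propto\Delta^2$
tends to zero.

For the distributions of \cite{kin}, with momentum scales $\mu_\parallel$
and $\mu_\perp$, Eq.~(\ref{com}) means
$\mu_\parallel=\mu_{\parallel0}e^{-\beta}/L$ and
$\mu_\perp=\mu_{\perp0}\sqrt s$. Both special solutions of \cite{kin}
instead have $\mu_\parallel=\mu_{\parallel0}/(L\sqrt\Delta)$, which
conflicts with the exact conservation of $p_2$ in this geometry. The
reasons are as follows, with equation numbers from the arXiv version.
With $n\propto\mu_\perp^2\mu_\parallel$, the energy equation (49) of that
paper reduces to
\[
(P_\parallel-P_\perp)\,[\ln(\mu_\perp^2/H)]'=0 .
\]
The isotropic solution makes the first factor vanish, whereas the kinetic
equation makes the second one vanish. In the solution with small
transverse momenta, the roles of $\mu_\parallel$ and $\mu_\perp$ were
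exchanged between Eqs.~(53) and (56).

This changes the predicted radiation. In the comoving frame an electron
radiates the power $2e^4H^2p_\perp^2/3m^4$ \cite{land}. By (\ref{com}),
the power and the pitch angle $\Theta$ in the drift solution obey
\[
\frac{\rm power}{\rm initial\ power}=s^3\propto\Delta^{-6},\qquad
\tan\Theta=\sqrt{sA}\,\tan\Theta_0\propto\Delta^{-1}.
\]
The power therefore grows as $\Delta^{-6}$ rather than as $\Delta^{-2}$.
The emission cone opens towards the plane perpendicular to the field, so
the narrowing of the pulse proposed in \cite{kin} does not follow from
the collisionless model.

Close enough to the front, radiation reaction and absorption of the
gravitational wave must modify these laws; neither is included here.
Theorems~\ref{t1} and~\ref{t2} also hold for distributions with
population inversion, but convergence to the drift solution in that case
is left open.

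\begin{thebibliography}{99}

\bibitem{gmsw} Yu.G. Ignat'ev, Grav. Cosmol. {\bf 1}, 287 (1995);
arXiv:1101.0863.

\bibitem{hydro} Yu.G. Ignatyev and D.N. Gorokhov, {\it Gravimagnetic
shock waves in the anisotropic plasma}, arXiv:1101.0374.

\bibitem{polar} A.A. Agathonov and Yu.G. Ignatyev, {\it Exact solution of
the relativistic magnetohydrodynamic equations in the background of a
plane gravitational wave with combined polarization}, arXiv:1101.1654;
see also arXiv:1011.3126.

\bibitem{kin} Yu.G. Ignat'ev, {\it Kinetic model of GMSW in an
anisotropic plasma}, arXiv:1101.1102.

\bibitem{fluid} A. K\"allberg, G. Brodin and M. Bradley,
arXiv:gr-qc/0312051; J. Moortgat and J. Kuijpers, arXiv:gr-qc/0405086.

\bibitem{fiore} G. Fiore, arXiv:1607.03482.

\bibitem{carroll} C. Duval, G.W. Gibbons, P.A. Horvathy and P.-M. Zhang,
Class. Quantum Grav. {\bf 34}, 175003 (2017).

\bibitem{virial} R. Illner and G. Rein, Math. Methods Appl. Sci.
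{\bf 19}, 1409 (1996); B. Perthame, Comm. Partial Differential Equations
{\bf 21}, 659 (1996).

\bibitem{cgl} G.F. Chew, M.L. Goldberger and F.E. Low, Proc. R. Soc. A
{\bf 236}, 112 (1956). For the relativistic case see A. Wierzchucka,
P.J. Bilbao, A.G.R. Thomas, D.A. Uzdensky and A.A. Schekochihin,
arXiv:2603.25669, and F. Ley, A. Tran and E.G. Zweibel, arXiv:2603.25594.

\bibitem{rearr} C.S. Gardner, Phys. Fluids {\bf 6}, 839 (1963);
C. Marchioro and M. Pulvirenti, Math. Methods Appl. Sci. {\bf 8}, 284
(1986); M. Lemou, arXiv:1509.08287.

\bibitem{adiab} C. Jarzynski, Phys. Rev. A {\bf 88}, 040101(R) (2013). A
moving-frame energy is also used in the nonlinear adiabatic theorem of
S. Bachmann and S. Schraven, arXiv:2611.02231.

\bibitem{global} OpenAI, {\it Global classical solutions of the
three-dimensional relativistic Vlasov--Maxwell system}, preprint (2026),
github.com/openai/math.

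\bibitem{land} L.D. Landau and E.M. Lifshitz, {\it The Classical Theory
of Fields}, Pergamon, Oxford, 1975.

\end{thebibliography}

\end{document}
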